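\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{mcq}{McQuillan's theorem}
\newtheorem*{gui}{Guillot's theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Lf}{\mathcal L}
\newcommand{\dd}{{\rm d}}

\title{First Integrals and Parametric Solutions for Scale Invariant\\
Third Order Equations with One Meromorphic Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a third order algebraic differential equation invariant under
time translation and rescaling has a rational first integral as soon as one
of its solutions is meromorphic in the plane and is not elliptic, rational,
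or rational in an exponential. Neither a third symmetry nor the Painlev\'e
property is assumed, and the result holds for all weighted homogeneous rational
vector fields in dimension three whose scaling acts on time. The general
solution is then expressed through abelian functions, a Riccati equation, or
an elliptic function of a quadrature. Unless time is a rational function on
phase space, the least positive integer weight of a first integral is
$1,2,3,4,5,6,8,10$ or $12$, and the integral of a polynomial system is a
polynomial.
\end{abstract}

\section{Introduction}

A differential equation may be called integrable because it has enough
symmetries, because it has first integrals, because its solutions are
single-valued, or because they can be written with classical functions. Lie's
method leads from the first property to the second. We are concerned here with
equations which are one symmetry short, and we show that a single meromorphic
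solution makes up for the missing symmetry.

Consider the generators of time translation and rescaling,
\begin{equation}
G_1=\partial_t,\qquad G_2=-qt\partial_t+x\partial_x\qquad(q\in\Z,\ q\ne0).
\end{equation}
The third order equations which admit them are \cite{Feix}
\begin{equation}\label{third}
\dddot x+x^{3q+1}f(\xi,\eta)=0,\qquad
\xi=\frac{\dot x}{x^{q+1}},\qquad \eta=\frac{\ddot x}{x^{2q+1}} .
\end{equation}
G\'eronimi, Leach and Feix \cite{GLF} obtained first integrals and parametric
solutions for the second order equations with these symmetries, and for
(\ref{third}) when $f=\xi^3F(\eta/\xi^2)$, in which case there is a third
symmetry. For general $f$ the symmetries only reduce (\ref{third}) to a first
order equation between $\xi$ and $\eta$, and that equation is arbitrary. We take
$f$ to be any algebraic function. More generally we treat the \emph{scale
invariant systems} of dimension three defined in Section~2, which also include
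all quadratic homogeneous vector fields on $\C^3$.

Throughout, a meromorphic solution is meromorphic in the whole $t$-plane.
\emph{Class $W$} consists of the rational functions, the rational functions of
an exponential $e^{at}$, and the elliptic functions. Our main result is the
following.

\begin{theorem}\label{T1}
If a scale invariant system of dimension three has one meromorphic solution
which is not of class $W$, then it has a nonconstant rational first integral,
homogeneous of positive integer weight.
\end{theorem}

Such integrals have previously been found case by case. Chazy \cite{Chazy}
classified a polynomial family of equations (\ref{third}) with only
single-valued solutions, Cosgrove \cite{Cos} completed its integration, and
Guillot \cite{G12} described its first integrals and their level surfaces. In
his partial classification of quadratic systems with single-valued solutions,
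Guillot \cite{G18} points out that no a priori description is available unless
an algebraic first integral is already known. He suggests that the systems
without one may all be of Halphen type. Theorem~\ref{T1} provides the integral
in the meromorphic case.

The closest general results known to us are of three kinds. For vector fields
on \emph{surfaces}, Guillot and Rebelo \cite{GR} described those with only
single-valued solutions, and Guillot \cite{G19} those with one Zariski dense
single-valued solution. In higher dimension, Rebelo and Reis \cite{RR} showed
that a vector field with sufficiently many meromorphic solutions has Liouvillian
first integrals on its invariant surfaces. Finally, the method of Eremenko
\cite{Er}, extended by Conte, Ng and Wu \cite{CNW}, shows that all meromorphic
solutions of certain equations are of class $W$. It requires that the Laurent
series at a pole contain no free coefficient.

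The second section carries out the reduction by the symmetries and deals with
second order equations. The third proves Theorem~\ref{T1}; the one deep result
used there is McQuillan's theorem on entire leaves of foliations. In the fourth
we combine Theorem~\ref{T1} with \cite{G19} to obtain the parametric solutions
and the possible weights of the first integral. The fifth gives consequences
for the Painlev\'e analysis and for fourth order equations, and the last
discusses the limits of the results.

\section{Reduction by the symmetries and second order equations}

For a discrete subgroup $T\subset\C$ let $C_T$ be the compact Riemann surface
obtained by adding to $\C/T$ its ends, and let $W_T$ be the function field of
$C_T$. Thus $W_T$ is $\C(t)$, $\C(e^{at})$ or a field of elliptic functions, and
$W$ is the union of the $W_T$. We use the classical theorem of Briot and Bouquet
in this form: a finitely generated field of meromorphic functions on $\C$, of
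transcendence degree one over $\C$ and stable under $\dd/\dd t$, is one of the
$W_T$.

Give the coordinates $x_1,\dots,x_n$ of $\C^n$ rational weights $w_1,\dots,w_n$.
``Homogeneous'' will always refer to these weights. Let $V\subset\C^n$ be an
irreducible variety of dimension $d$ defined by homogeneous equations. Let
$\M_j$ be the space of rational functions on $V$ of weight $j$, that is, of
quotients of homogeneous polynomials whose weights differ by $j$. A \emph{scale
invariant system of dimension $d$} is a rational vector field $X\neq0$ on $V$
such that
\[
X\M_j\subset\M_{j+1}\quad\text{for all }j .
\]
A \emph{meromorphic solution} is an $n$-tuple ${\bf x}(t)$ of meromorphic
functions which, outside a discrete set, is an integral curve of $X$ through
smooth points of $V$ where $X$ is regular. We write $L$ for the field generated
by its coordinates.

We call a solution \emph{generic} if it lies in no proper homogeneous subvariety
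of $V$. The homogeneous polynomials which vanish on a solution generate a prime
ideal, and $X$ is tangent to the corresponding subvariety. Hence a nonconstant
solution which is not generic is a generic solution of a system of smaller
dimension.

For algebraic $f$, equation (\ref{third}) can be written
$P(x,\dot x,\ddot x,\dddot x)=0$, with $P$ irreducible and homogeneous when
$x^{(j)}$ has weight $w+j$, $w=1/q$. It is a system of dimension three on
$V=\{P=0\}\subset\C^4$. Any rational $w$, including $0$, may be allowed. A
nonconstant solution on which $\partial P/\partial\dddot x$ vanishes satisfies a
homogeneous equation of lower order, namely a resultant. It is a generic
solution of the irreducible homogeneous equation of least order which it
satisfies. Singular solutions are therefore covered by the case $d\le2$.

Suppose now that $d\ge2$ and that ${\bf x}$ is a generic meromorphic solution.
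Evaluation along ${\bf x}$ is injective on each $\M_j$ and turns $X$ into
$\dd/\dd t$. It identifies the field of invariants $\M_0$ with a finitely
generated field $K\subset L$ of transcendence degree $d-1$. Choose a nonconstant
$\hat u\in\M_0$, with value $u\in K$; for (\ref{third}) one may take $\xi$. Since
$X\hat u$ has weight one, $K$ is stable under $\delta=\dd/\dd u$ and contains
$\beta=\ddot u/\dot u^2$. It therefore contains the Schwarzian derivative
\[
J=\{t,u\}=-\delta\beta-\tfrac12\beta^2 .
\]
The invariants seem to say nothing about the scale of $t$. The central point of
the paper is that they determine it up to finitely many choices.

\begin{proposition}\label{P1}
Let $K$ be a finitely generated field of meromorphic functions on $\C$, of
transcendence degree one or two over $\C$, and let $u\in K$ be nonconstant. If $K$
is stable under $\delta=\dd/\dd u$ and contains $J=\{t,u\}$, then $\dot u$ is
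algebraic over $K$.
\end{proposition}

We first show how this produces a first integral.

\begin{proposition}\label{P2}
Let a system of dimension $d=2$ or $3$ have a generic meromorphic solution. Then
$L$ has transcendence degree $d-1$. If $N=[K(\dot u):K]$, then $\dot u^N\in K$ and
there is a first integral $I\in\M_N$ equal to $1$ on the solution. If a nonzero
first integral has integer weight, that weight is a multiple of $N$.
\end{proposition}

\begin{proof}
Let $\dot u^N+a_1\dot u^{N-1}+\dots+a_N=0$ be the minimal equation given by
Proposition~\ref{P1}. Apply $\delta$, use $\delta\dot u=\beta\dot u$, and subtract
$N\beta$ times the equation. Minimality gives $\delta a_N=N\beta a_N$, so
$a_N/\dot u^N$ is a nonzero constant. Thus $\dot u^N$ is the value of some
$A\in\M_0$. The function
\begin{equation}\label{I}
I=(X\hat u)^N/A\in\M_N
\end{equation}
equals $1$ on the solution. Then $XI\in\M_{N+1}$ vanishes on the solution, and
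genericity gives $XI=0$.

A nonzero first integral of integer weight $j$ has the form $(X\hat u)^j/A'$ with
$A'\in\M_0$, and is a nonzero constant on the solution. So $\dot u^j\in K$ and $N$
divides $j$. Finally, if $p$ is a common denominator of the weights, then
$x_i^p/\dot u^{pw_i}\in K$ for each $i$. Hence $L$ is algebraic over $K$.
\end{proof}

We begin the proof of Proposition~\ref{P1} with a remark which will be used
repeatedly:
\begin{equation}\label{star}
\text{it suffices to find a nonconstant $R\in W$ which is algebraic over $K$.}
\end{equation}
Indeed $\dot R$ is algebraic over $\C(R)$, $\delta R$ is algebraic over $K$, and
$\dot u=\dot R/\delta R$.

Let $S$ be a smooth projective curve or surface with function field $K$. The
functions of $K$ define a holomorphic map $\phi:\C\to S$ with Zariski dense image.
By (\ref{star}) we may assume that $\phi$ does not extend holomorphically to
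$t=\infty$. The derivation $\delta$ is a rational vector field on $S$, and $\phi$
is tangent to the foliation $\F$ which it defines. Let $U$ be any nonempty
Zariski open set on which $u$, $J$ and $\delta$ are regular. Since $\delta u=1$,
the function $u$ is a local coordinate on the leaves in $U$. The set
$Z=\phi^{-1}(S\setminus U)$ is discrete, and $\phi$ maps $\C\setminus Z$ into one
leaf $\Lf$ of $\F|_U$, which we regard as a Riemann surface. If $S$ is a curve,
then $\Lf=U$.

The next lemma adapts the idea of uniformizable affine structures on leaves from
\cite{GR,G19}.

\begin{lemma}\label{L1}
The group $\Gamma$ of affine maps $\gamma$ with $\phi\circ\gamma=\phi$ is a
discrete group of Euclidean motions, and $\phi$ induces a biholomorphism
$(\C\setminus Z)/\Gamma\to\Lf$.
\end{lemma}

\begin{proof}
A local inverse $\tau$ of $\phi$ on $\Lf$ satisfies $\{\tau,u\}=J$. It is therefore
a quotient of two solutions of the linear equation $\delta^2y+\frac12Jy=0$, which
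is regular on $\Lf$. So $\tau$ continues to a locally injective meromorphic
function on the universal covering of $\Lf$, and away from its poles
$\phi\circ\tau$ is the covering projection. A pole of $\tau$ would make $\phi$
holomorphic at infinity, so there is none. It follows that $\phi$ maps
$\C\setminus Z$ onto $\Lf$.

Fix $p\in\Lf$ and a branch of $\tau$ at $p$, and let $\phi(t_1)=p$. By the chain
rule $\tau\circ\phi$ has zero Schwarzian derivative near $t_1$. It is thus a
M\"obius map $\gamma$, with $\phi\circ\gamma=\phi$ and $\gamma(t_1)=\tau(p)$. Since
$\phi$ does not extend to infinity, $\gamma(\infty)=\infty$. Hence $\phi$ is locally
injective on $\C\setminus Z$ and its fibres there are the orbits of $\Gamma$.

Every orbit of $\Gamma$ lies in a fibre of $\phi$, so it has no accumulation point
in $\C$. This excludes elements with $|\gamma'|\ne1$ and shows that $\Gamma$ is
discrete.
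\end{proof}

From now on $T$ is the translation subgroup of $\Gamma$, and $m$ is its index,
which is finite. Fix a nonconstant $R\in W_T$ invariant under $\Gamma/T$. By
Lemma~\ref{L1}, $R$ is a meromorphic function on $\Lf$ of \emph{bounded valence},
meaning that the number of preimages of a point is bounded.

\begin{lemma}\label{L2}
Let $E$ be a closed countable subset of a compact Riemann surface $C$. A
meromorphic function of bounded valence on $C\setminus E$ extends meromorphically
to $C$.
\end{lemma}

\begin{proof}
The points of $E$ near which the function does not extend form a closed countable
set. If this set is not empty, it has an isolated point by Baire's theorem. By
Picard's theorem the extended function takes all but two values infinitely often
near that point. Only countably many values are taken on $E$, so the bound on the
valence is violated.
\end{proof}

If $S$ is a curve, Lemma~\ref{L2} gives $R\in K$, and (\ref{star}) proves
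Proposition~\ref{P1} in transcendence degree one. Proposition~\ref{P2} for $d=2$
and the theorem of Briot and Bouquet now give a fact which is essentially known
(compare \cite{GR}):
\begin{equation}\label{low}
\text{all meromorphic solutions of a system of dimension $d\le2$ are of class $W$.}
\end{equation}
For algebraic $f$ and $F$ this covers the second order equations of \cite{GLF}
with $q\neq0$. It also applies to $\dot x/x$ for the third order equations treated
there.

\section{First integrals for third order equations}

By (\ref{low}), the solution in Theorem~\ref{T1} is generic. The theorem will
therefore follow from Proposition~\ref{P2} once Proposition~\ref{P1} is proved for
a surface $S$. We use the following result \cite{M98,M08}; see also
\cite[Chapter~9]{Br} and \cite[Theorem~17]{G19}.

\begin{mcq}
Let $\F$ be a foliation on a projective surface $S$, tangent to an entire curve with
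Zariski dense image. After a birational change of $S$, one of the following holds.
\begin{itemize}
\item[\rm(A)] There are a smooth projective surface $S'$ and a dominant rational map
$\Phi:S'\dashrightarrow S$ such that $\Phi^*\F$ is generated by a global holomorphic
vector field $v$.
\item[\rm(B)] There is a fibration $\pi:S\to B$ whose general fibre has genus zero
or one and is everywhere transverse to $\F$.
\end{itemize}
\end{mcq}

This theorem concerns the leaves and says nothing about their parametrisation by
$t$, which is what we need. \emph{We assume that $\dot u$ is transcendental over
$K$} and derive a contradiction in each case. The main tool is a comparison of $t$
with a second parameter $s$ on the same leaf.

\begin{lemma}\label{L3}
Let $\Lambda\subset\C$ be a discrete subgroup and $E\subset\C$ a closed countable
$\Lambda$-invariant set. Let $g:\C\setminus E\to\Lf$, $s\mapsto g(s)$, be holomorphic,
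$\Lambda$-periodic and of bounded valence modulo $\Lambda$. Suppose that $\dd u/\dd s$
is algebraic over $K$. Then there is a M\"obius map $M$ such that either
\begin{itemize}
\item[\rm(i)] $t=M(s)$ and $g(s)=\phi(M(s))$, with $M(\infty)\neq\infty$; or
\item[\rm(ii)] $t=M(e^{as})$ and $g(s)=\phi(M(e^{as}))$, with $a\neq0$ and
$M(0)\ne\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We work with meromorphic germs at a point of $\Lf$ where $s$, $t$ and $u$ are all
local coordinates. Lemma~\ref{L2}, applied on $C_\Lambda$, shows that $R\circ g$ is of
class $W$ as a function of $s$. Thus both $\dd R/\dd t$ and $\dd R/\dd s$ are algebraic
over $\C(R)$. The same is then true of $\dd t/\dd s$, of its derivatives with respect
to $s$, and of $\{t,s\}$. On the other hand
\[
\{t,s\}=J\,(\dd u/\dd s)^2+\{u,s\}
\]
is algebraic over $K$, because $\dd/\dd s=(\dd u/\dd s)\delta$ preserves the field of
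germs algebraic over $K$.

If $\{t,s\}$ were nonconstant, $R$ would be algebraic over $K$. By (\ref{star}) this
contradicts our assumption. So $\{t,s\}$ is constant, and $t=M(s)$ or $t=M(e^{as})$.
In the first case $M$ is not affine, for otherwise $\dot u$ would be a constant
multiple of $\dd u/\dd s$. In the second case one of $M(0)$ and $M(\infty)$ is finite,
and we change the sign of $a$ if necessary. The formulas for $g$ follow by analytic
continuation, since the complement of a closed countable set is connected.
\end{proof}

\subsection*{Case (A)}

A germ of $\Lf$ is Zariski dense in $S$, so a general such germ lifts to a Zariski
dense integral curve of $v$. Let $\G$ be the Zariski closure of the flow of $v$ in the
algebraic group ${\rm Aut}^0(S')$. It is connected and commutative. The orbit of $\G$
containing the integral curve is dense, hence open. A stabiliser fixes this orbit
pointwise, so it is trivial. We may therefore identify the orbit with $\G$ and the
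integral curve with $\exp(sv)$.

Shrink $U$ so that $\Phi$ is a finite covering over $U$, with source contained in $\G$.
Put $g(s)=\Phi(\exp sv)$. Let $\Lambda$ be the kernel of $s\mapsto\exp sv$, and let $E$
be the discrete set on which $\exp sv$ leaves the source of the covering. The valence
of $g$ modulo $\Lambda$ is at most $\deg\Phi$. Moreover $\dd u/\dd s=v(u\circ\Phi)$ lies
in $\C(\G)$, which is a finite extension of $K$. So Lemma~\ref{L3} applies.

As a map to $S$, $g$ extends holomorphically to $\C$. In case (i) it also extends to
infinity, and its image is an algebraic curve. This is impossible.

In case (ii) every rational function on $S$, evaluated along $g$, is a meromorphic
function of $e^{as}$ near $e^{as}=0$. The field $\C(\G)$ is finite over $K$. By Puiseux's
theorem there is an integer $p\geq1$ with the following property: for each
$\psi\in\C(\G)$, the function $\psi(\exp sv)$ is given, when ${\rm Re}(as)$ is large and
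negative, by a Laurent series in $\omega=e^{as/p}$ with finite principal part. Since
$\psi(\exp sv)$ is meromorphic for all $s$, it is periodic and is a meromorphic function
of $\omega\in\C$. Now apply this to the rational function $y\mapsto\psi(y^{-1})$ on $\G$.
As $\exp(-sv)=(\exp sv)^{-1}$, we find that $\psi(\exp sv)$ is also meromorphic at
$\omega=\infty$. All these functions are therefore rational in $\omega$, which
contradicts the density of the integral curve in the surface $\G$.

\subsection*{Case (B)}

Let $\Sigma\subset B$ be a finite set such that the fibres over $B^0=B\setminus\Sigma$
are smooth and transverse to $\F$. Take $U\subset\pi^{-1}(B^0)$. By Ehresmann's theorem
the leaf $\Lf^0\supset\Lf$ of $\F$ in $\pi^{-1}(B^0)$ is a covering of $B^0$, and the
monodromy acts by automorphisms of a fibre. For $b\in\Sigma$ let $\mu_b$ be the local
monodromy and $m_b\in\{1,2,\dots,\infty\}$ its order. These orders make $B$ an orbifold
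of Euler characteristic
\[
\chi=2-2\,{\rm genus}(B)-\sum_{b\in\Sigma}\Bigl(1-\frac1{m_b}\Bigr).
\]
Fix a nonconstant rational function $z$ on $B$, and regard it as an element of $K$.

\medskip\noindent\emph{Suppose that $\chi>0$.} The orbifold fundamental group is finite,
and the monodromy group is a quotient of it. So $\Lf^0\to B^0$ is a finite covering. By
Lemma~\ref{L1}, $z$ has bounded valence on $(\C\setminus Z)/T$. Lemma~\ref{L2} gives
$z\in W_T$, and (\ref{star}) gives a contradiction.

\medskip\noindent\emph{Suppose that $\chi<0$.} Consider $h=\pi\circ\phi:\C/T\to B$. Call a
point of $h^{-1}(b)$ \emph{exceptional} if its multiplicity is not divisible by $m_b$.
When $m_b=\infty$, all points of $h^{-1}(b)$ are exceptional. We claim that there are
finitely many exceptional points.

The number $\nu_b$ of points of a fibre which are fixed by some nonidentity power of
$\mu_b$ is finite. In genus zero, all nonidentity powers have the same fixed points. In
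genus one, $\mu_b$ is a translation or has finite order.

Let $y_1,\dots,y_l$ be exceptional points over $b$, with multiplicities $k_1,\dots,k_l$.
Choose disjoint discs about them which contain no other point of $Z/T$, and on which $h$
is a $k_i$-th power map onto one small disc about $b$. Take $b'\neq b$ in this disc, and a
preimage $y_i'$ near each $y_i$. A small loop about $b$ based at $b'$, run $k_i$ times,
lifts under $h$ to a closed loop at $y_i'$. Hence $\phi(y_i')$ is fixed by
$\mu_b^{k_i}\ne{\rm id}$. By Lemma~\ref{L1}, $\phi$ is at most $m$ to one on
$(\C\setminus Z)/T$. Therefore $l\le m\nu_b$, which proves the claim.

Since $\chi<0$, the orbifold group is Fuchsian and has a torsion-free normal subgroup of
finite index. This gives a finite Galois covering of $B\setminus\{b:m_b=\infty\}$ by a
hyperbolic algebraic curve $B'$. It has ramification index $m_b$ over each remaining
$b\in\Sigma$ and is unramified elsewhere. A small punctured disc about an end of $\C/T$
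contains no exceptional point. After a finite cyclic covering of this punctured disc,
$h$ therefore lifts to $B'$. By the big Picard theorem the lift extends across the
puncture as a map to the compactification of $B'$. Thus $h$ extends to $C_T$ and
$z\in W_T$. Again (\ref{star}) gives a contradiction.

\medskip\noindent\emph{Suppose that $\chi=0$.} The orbifold is the quotient
$\Pi:\C\to\C/\Delta$ by an infinite discrete group $\Delta$ of Euclidean motions. The
function $z\circ\Pi(s)$ is either elliptic or rational in some exponential $e^{cs}$. The
covering $\C\setminus\Pi^{-1}(\Sigma)\to B^0$ corresponds to the normal subgroup of
$\pi_1(B^0)$ generated by the $m_b$-th powers of small loops, for finite $m_b$. The
monodromy is trivial on this subgroup. Hence the covering factors through a map
\[
g:\C\setminus\Pi^{-1}(\Sigma)\to\Lf^0,\qquad \pi\circ g=\Pi,
\]
which is the quotient by a subgroup $\Delta'\subset\Delta$.

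Let $\Lambda$ be the translation subgroup of $\Delta'$, which has finite index. The set
$E=\Pi^{-1}(\Sigma)\cup g^{-1}(S\setminus U)$ is closed and countable. Since $\dd z/\dd s$ is
algebraic over $\C(z)$, the derivative $\dd u/\dd s=(\dd z/\dd s)/\delta z$ is algebraic over
$K$. So Lemma~\ref{L3} applies.

Case (i) is impossible, because the periodic function $z\circ\Pi$ is not meromorphic at
infinity. In case (ii), $z\circ\Pi$ has a limit in $\mathbb P^1$ as ${\rm Re}(as)\to-\infty$, so
it is not elliptic. It is then rational in $e^{cs}$ and has the period $2\pi i/a$, which
forces $a/c$ to be rational. Consequently $t=M(e^{as})$ is algebraic over $\C(z)$, and
(\ref{star}) gives a contradiction once more.

\medskip
This completes the proof of Proposition~\ref{P1} and of Theorem~\ref{T1}. \qed

\section{Parametric solutions and the weight of the first integral}

The first integral confines the solution to a surface. There we can use the Main Theorem
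of \cite{G19}, of which we need only the following case.

\begin{gui}
Let a rational vector field on a projective surface have a meromorphic solution with Zariski
dense image. After a birational transformation, either the vector field is holomorphic, or it
preserves a fibration with fibres of genus zero or one, so that it projects to the base and
its poles lie in fibres.
\end{gui}

Let $L'$ be a finitely generated field of meromorphic functions, of transcendence degree two
and stable under $\dd/\dd t$. We apply to the first alternative the opening argument of
Case~(A), and to the base of the fibration the theorem of Briot and Bouquet. This shows that
one of the following holds.
\begin{itemize}
\item[(I)] $L'=\C(\G)$, where $\G$ is a connected commutative algebraic group of dimension two
and $\dd/\dd t$ is an invariant vector field $v$.
\item[(II)] $L'$ is a function field of genus zero or one over a field $k=W_T$ which is
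algebraically closed in $L'$, and $\dd/\dd t$ has no pole at any place of $L'/k$.
\end{itemize}
In this section $T$ again denotes an arbitrary discrete subgroup of $\C$.

\begin{theorem}\label{T2}
Under the hypothesis of Theorem~\ref{T1} the solution has one of the following forms, where $k$
is one of the fields $W_T$.
\begin{itemize}
\item[\rm(a)] $x_j=\Psi_j(\exp tv)$, with $\Psi_j$ rational on a commutative algebraic group of
dimension two. These are abelian functions of two variables and their degenerations.
\item[\rm(b)] $x_j=\Psi_j(y)$ with $\dot y=a_2y^2+a_1y+a_0$. The $a_i$ and the coefficients of the
rational functions $\Psi_j$ belong to $k$.
\item[\rm(c)] $x_j=\Psi_j(\wp(s),\wp'(s))$ with $s=\int a\,\dd t$. Here $\wp$ has constant invariants,
while $a$ and the coefficients of the rational functions $\Psi_j$ are algebraic over $k$.
\end{itemize}
Up to a time translation and a rescaling, every generic local solution, whether or not it is
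meromorphic in the plane, is given by the same formula. Only the initial point in the group, the
solution $y$, or the constant of integration and the branches of the algebraic functions change.
\end{theorem}

\begin{proof}
By Proposition~\ref{P2} we may take $L'=L$. Case (I) is (a). In case (II) with genus zero, $L=k(y)$
by Tsen's theorem. The absence of poles means that $\dot y\in k[y]$ and $\dot y/y^2\in k[1/y]$, which
gives (b). In genus one we use Poincar\'e's theorem on first order equations without movable branch
points \cite{Mat}. It states that, after an algebraic extension of $k$, the field is generated by $y$
and $y_1$ with $y_1^2=4y^3-g_2y-g_3$ and $\dot y=ay_1$, where $g_2$ and $g_3$ are constants and $a$ is
algebraic over $k$. This is (c).

Let $V_1\subset V$ be the Zariski closure of the given solution. It is an irreducible surface to
which $X$ is tangent, and it is not homogeneous. Its rescalings therefore cover the complement of a
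proper homogeneous subvariety of $V$. After a rescaling, any generic local solution meets $V_1$ at a
regular point of $X$, and so lies in $V_1$. It is Zariski dense there, since the rescalings of an
algebraic curve lie in a proper homogeneous subvariety. Its coordinates thus generate a differential
field isomorphic to $L$ and satisfy the same relations. On $k$ the isomorphism is a time translation,
because the nonconstant integral curves of $\partial_t$ on $C_T$ differ only by one.
\end{proof}

The equation need not have the Painlev\'e property. For example
\[
\frac{\dd^2}{\dd t^2}\,\frac{\dot x^2}{4x^3-g_2x-g_3}=0\qquad(w=0)
\]
has the general solution $x=\wp\bigl(a(t-t_0)^{3/2}+b\bigr)$. This is branched for general $b$ and
meromorphic for $b=0$.

We turn to the number $N$ of Proposition~\ref{P2}, which is the least positive integer weight of a
first integral. In the examples of \cite{G12,G18}, where the values $8$, $10$ and $12$ appear, the
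weight is the order of an automorphism of the level surface. We use the same automorphism to bound it
in general.

\begin{theorem}\label{T3}
Under the hypothesis of Theorem~\ref{T1}, suppose that there is no $\Theta\in\M_{-1}$ with $X\Theta=1$.
Then
\begin{equation}\label{list}
N\in\{1,2,3,4,5,6,8,10,12\},
\end{equation}
and each of these values occurs for some system. If moreover $V=\C^3$ and $X$ is polynomial, the first
integral $I$ is a polynomial.
\end{theorem}

\begin{proof}
Write $\partial=\dd/\dd t$ and take
\[
L'=K(\dot u)=\bigoplus_{j\bmod N}K\dot u^j .
\]
The derivation $\partial$ raises $j$ by one. If $t$ belonged to $L'$, its component in $K\dot u^{-1}$ would
have derivative $1$ and would be the value of a function $\Theta$ as in the statement. So $t\notin L'$.

Let $\zeta=e^{2\pi i/N}$, and let $\sigma$ be the automorphism of $L'/K$ with $\sigma\dot u=\zeta\dot u$. Then
$\sigma\partial\sigma^{-1}=\zeta\partial$. We choose a commutative algebraic group $\G$ with $\C(\G)\subset L'$,
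on which $\partial$ is an invariant vector field $v$. In case (I) it is given. In case (II) the field $\sigma k$
is stable under $\partial$, so $\sigma k=W_{T'}$ for some $T'$. If $\sigma k=k$ we take $\G=\C/T$. Otherwise $k$
and $\sigma k$ are algebraically independent, since each is algebraically closed in $L'$, and we take
$\G=\C/T\times\C/T'$.

\emph{The weight.} Let $H$ be the space of invariant one-forms on $\G$, with basis $(\alpha_i)$, viewed as
differentials of $L'$. For $\alpha\in H$ the form $\sigma\alpha$ is closed, and
$(\sigma\alpha)(\partial)=\zeta^{-1}\alpha(v)$ is constant. Its Lie derivative along $\partial$ therefore vanishes,
as do those of the $\alpha_i$. By the choice of $\G$ we can write $\sigma\alpha=\sum c_i\alpha_i$ with $c_i\in L'$,
and it follows that $\dot c_i=0$. So $\sigma$ acts on $H$, and $v\in H^*={\rm Lie}\,\G$ is an eigenvector of the
transposed action with eigenvalue $\zeta^{-1}$.

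Take a smooth affine model of $L'$ on which $\sigma$ acts and on which the map to $\G$ is regular. Integration over
its cycles gives a $\sigma$-invariant group of periods $\mathcal P\subset H^*$. It lies in the kernel of the
exponential map of $\G$, so it is free of rank at most four. Suppose that $v$ is outside the complex span of
$\mathcal P$. Then some $\alpha\in H$ has no periods and satisfies $\alpha(v)=1$. By the algebraic de Rham theorem
$\alpha$ is the differential of a rational function, so $t\in L'$, which is false. Hence $v$ lies in that span, and
$\zeta^{-1}$ is an eigenvalue of an integer matrix of size at most four. The $N$-th cyclotomic polynomial thus has
degree at most four, which is (\ref{list}).

\emph{Polynomiality.} As $t\notin L'$, the group $\G$ is not a vector group. By Chevalley's structure theorem it has
a nontrivial quotient which is an abelian variety or $\C^*$. The image of $v$ there is nonzero, because the only
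constants of $L'$ are the complex numbers. So there is a form $\alpha$ with $\alpha(\partial)=1$ which is either
pulled back from a holomorphic form on an abelian variety, or equal to $c\,\dd y/y$ with $y\in L'$.

Adjoin to $\C(V)$ a root $\theta$ of $\theta^N=I$. By (\ref{I}), the identification $K=\M_0$ extends to an embedding
of $L'$ in $\C(V)(\theta)$ with $\dot u\mapsto X\hat u/\theta$. Under this embedding $X=\theta\partial$, and therefore
\begin{equation}\label{theta}
\alpha(X)=\theta .
\end{equation}
Suppose that $I$ has a pole along a surface $D$. Write $I=I_1/I_2$ in lowest terms. From $XI=0$ we see that $I_2$
divides $XI_2$, so $X$ is tangent to $D$. Above a general point of $D=\{y_1=0\}$, the covering defined by $\theta$ has
the form $y_1=\tilde y_1^{\,e}$. The field $X$ lifts to a holomorphic field tangent to $\tilde y_1=0$. The form $\alpha$
has at most a logarithmic pole there, so $\alpha(X)$ is holomorphic. This contradicts (\ref{theta}). Hence $I$ has no
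poles and is a polynomial.

\emph{Examples.} For each $N$ in (\ref{list}) there are an abelian surface $\mathcal A$, an automorphism $\sigma$ of order
$N$, and an invariant vector field $v$ with Zariski dense orbits which $\sigma$ multiplies by a primitive $N$-th root of
unity. For $N=1,2,3,4,6$ take the square of a suitable elliptic curve, a scalar $\sigma$ and a general $v$. For
$N=5,8,10,12$ take a surface with complex multiplication by $\Z[\zeta]$ and an eigenvector $v$. Its orbits are dense
because no elliptic curve has a group automorphism of order $N$.

On $\mathcal A\times\C^*$ put $X=\lambda v$, where the coordinate $\lambda$ on $\C^*$ has weight one. Let $\sigma$ act on
$\lambda$ so as to preserve $X$. Restrict to a $\sigma$-invariant affine part of $\mathcal A$ and take the quotient by
$\sigma$. The result is a system with generic meromorphic solutions whose field of first integrals is $\C(\lambda^N)$. It
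has no function $\Theta$, since $t$ is not an abelian function along an orbit of $v$.
\end{proof}

The alternative in Theorem~\ref{T3} cannot be dropped. For $p\ge2$ the function $x=\exp(t^p)$ satisfies a third order
equation with $w=0$. Here $K=\C(x,t^p)$ and $N=p$.

\section{Painlev\'e analysis and fourth order equations}

Let $\mathcal E=\sum w_jx_j\partial/\partial x_j$, so that $[\mathcal E,X]=X$. A \emph{balance} is a smooth point
${\bf c}\in V$ at which $X$ is regular and nonzero and $Y=X+\mathcal E$ vanishes. It gives the self-similar solution
$x_j=c_jt^{-w_j}$. The eigenvalues $-1,r_1,r_2$ of the linear part of $Y$ at ${\bf c}$ are its Fuchs indices, or
Kowalevski exponents.

\begin{corollary}\label{C1}
Suppose that a scale invariant system of dimension three has one balance for which $\Z r_1+\Z r_2$ contains no nonzero
integer. Then all its meromorphic solutions are of class $W$.
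\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{T1} gives $I\neq0$ with $XI=0$ and $YI=NI$, where $N\ge1$. We apply the standard resonance argument
\cite{Yo,Go}. Choose coordinates centred at ${\bf c}$ with $X=\partial/\partial y_0$. Since $[Y,X]=X$, the field $Y$ projects
to a field in $(y_1,y_2)$ whose linear part $Y_1$ has the eigenvalues $r_1$ and $r_2$. We may take $Y_1$ triangular.

The function $I$ is a quotient of two power series in $(y_1,y_2)$. Their forms of lowest degree, $A_0$ and $B_0$, satisfy
$B_0Y_1A_0-A_0Y_1B_0=NA_0B_0$. Order the monomials lexicographically so that the off-diagonal part of $Y_1$ lowers them.
Comparison of the leading monomials gives $N\in\Z r_1+\Z r_2$, a contradiction.
\end{proof}

The criteria of \cite{Er,CNW} place a condition on every balance. Corollary~\ref{C1} needs only one, even if the poles of
the solution belong to another. Consider
\begin{equation}\label{ex}
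\dddot x=x\ddot x+7x^2\dot x-x^4 .
\end{equation}
The balances $x=c/t$ are given by $Q(c)=(1-c)(c^2+8c+6)=0$, and linearisation gives $r_1+r_2=7+c$ and $r_1r_2=-cQ'(c)$.
At $c=1$ the indices are $3$ and $5$. As $5$ is not a multiple of $3$, no logarithm occurs. The Laurent series has the
full number of free constants, so those criteria do not apply. At $c=\sqrt{10}-4$ we find
\[
r_1+r_2=3+\sqrt{10},\qquad (r_1-r_2)^2=739-234\sqrt{10}<0 .
\]
A real element of $\Z r_1+\Z r_2$ is therefore an integer multiple of $3+\sqrt{10}$. Hence every meromorphic solution of
(\ref{ex}) is of class $W$.

With three symmetries we reach the fourth order. The equations invariant under $\partial_t$ and the two homogeneity
symmetries $t\partial_t$ and $x\partial_x$ of \cite{GLF} are
\begin{equation}\label{four}
x^{(4)}+\frac{\dot x^4}{x^3}\,F\Bigl(\frac{x\ddot x}{\dot x^2},\frac{x^2\dddot x}{\dot x^3}\Bigr)=0 .
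\end{equation}
The algebraic equations invariant under $\partial_t$, $t\partial_t$ and $t^2\partial_t$ are
\begin{equation}\label{sl}
P\bigl(x,J,\dd J/\dd x\bigr)=0,\qquad J=\{t,x\},
\end{equation}
with $P$ a nonzero polynomial.

\begin{corollary}
{\rm(a)} Let $F$ be algebraic, and let (\ref{four}) have one solution for which $y=\dot x/x$ is meromorphic and not of
class $W$. Then (\ref{four}) has an algebraic first integral. Its general solution is $x=\exp\int y\,\dd t$, with $y$ as in
Theorem~\ref{T2}.

{\rm(b)} Every nonconstant meromorphic solution of (\ref{sl}) satisfies an autonomous algebraic equation of order at most
two.
\end{corollary}

\begin{proof}
(a) The function $y$ satisfies an equation (\ref{third}) with $q=1$. Apply Theorems~\ref{T1} and~\ref{T2}.

(b) Put $u=x$ and $K=\C(x,J,\delta J)$. The function $\delta J$ is algebraic over $\C(x,J)$. This follows from (\ref{sl}) if
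$x$ and $J$ are algebraically independent, and by differentiating their relation if they are not. Since $\delta$ maps
$\C(x,J)$ into $K$, it preserves $K$. By Proposition~\ref{P1} the field $K(\dot x)$ has transcendence degree at most two. It
is stable under $\dd/\dd t=\dot x\,\delta$, so $x$, $\dot x$ and $\ddot x$ are algebraically dependent.
\end{proof}

\section{Conclusion}

In \cite{GLF} the number of symmetries equals the order of the equation. For algebraic equations we have raised the order
by one in both classes considered there. The hypothesis which replaces the missing symmetry is the existence of one
meromorphic solution outside class $W$. It yields a rational first integral and the parametric form of the general solution.

This hypothesis cannot be weakened to single-valuedness. Halphen's systems with natural boundaries have no rational first
integral \cite{G18}, and even one essential singularity is too many. To see this, let $\wp_1$ and $\wp_2$ have
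incommensurable lattices which both contain $2\pi i$. The functions $\wp_j(\log t)$ and $\wp_j'(\log t)$, of weight zero,
together with $1/t$, of weight one, solve a scale invariant system of dimension three. This solution is meromorphic for
$t\neq0$ and is Zariski dense, so the system has no rational first integral. The rescaling must also act on time. For $q=0$,
the linear equation with characteristic exponents $1,\sqrt2,\sqrt3$ has entire solutions and no rational first integral.

We have not settled Guillot's question for single-valued solutions which are not meromorphic in the plane. Nor do we know
whether Proposition~\ref{P2} holds for $d\ge4$, where McQuillan's theorem for surfaces no longer applies.

\end{document}
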